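\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\hv}{h^{\scriptscriptstyle\vee}}
\newcommand{\nid}{\noindent}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the Existence of Integral Fusion Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fusion ring of $G_2$ is the Jacobian ring of a potential over the integers at every level. For the spin groups and the other exceptional groups, we prove Gepner's conjecture over the integers, in the fundamental characters, at an explicit set of levels of positive density. By contrast, the fusion ring of an orbifold need not even be a complete intersection.
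\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Background and overview}

A Landau--Ginzburg model is specified by one polynomial, and its ring of observables is a polynomial ring modulo the partial derivatives of that polynomial. Gepner~\cite{gepner} conjectured that the fusion ring of every rational conformal field theory has this form. Say that $V \in \QQ[x_1,\dots,x_n]$ is a \emph{potential} for an ideal $I \subset \ZZ[x_1,\dots,x_n]$ if the derivatives $\partial V/\partial x_i$ have integer coefficients and generate $I$. Denominators in $V$ itself are needed already for $SU(2)$. The principal examples of fusion rings are the rings $F_k[G]=R[G]/I_k$ of level $k$ positive energy representations of the loop group of a compact, simple, simply connected Lie group $G$. Here the representation ring $R[G]$ is polynomial on the fundamental characters, and one asks for a potential for the fusion ideal $I_k$.

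With rational coefficients the conjecture is a matter of interpolation, and was settled by Aharony~\cite{aharony}; see also~\cite{crescimanno,dz}. Over the integers, potentials were found in types A and C~\cite{gepner,gs,bmrs}. Bouwknegt and Ridout~\cite{br} verified those potentials. They also showed, with $G_2$ as the main example, that formulas of the same shape cannot serve at all levels in any other type. Boysal and Kumar~\cite{bk} record the expectation that integral potentials nevertheless exist. Work on the remaining types has concentrated on the weaker problem of finding few generators for $I_k$. Douglas~\cite{douglas1} bounded their number independently of the level, using four for $G_2$, and later gave explicit generators in all types, using three for $G_2$~\cite{douglas2}. Andersen~\cite{andersen} proved that two suffice for $G_2$.

In this paper we construct integral potentials in all the remaining types, without inverting any prime. We do not look for a closed formula. We first produce a polynomial that has the right critical scheme near $\Spec F_k[G]$, working one prime and one centralizer subgroup at a time. We then remove its other critical points by a birational self-map of affine space.

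\subsubsection*{Results and organization}

Write $\kappa=k+\hv$, where $\hv$ is the dual Coxeter number. For $G_2$ there is no restriction on the level.

\begin{theorem}\label{thm-g2}
Let $k$ be any positive integer.
\begin{enumerate}
\item[(a)] Let $x_1,x_2$ map to the fundamental representations of $G_2$, and let $x_3$ map to any third representation. The kernel of $\ZZ[x_1,x_2,x_3]\to F_k[G_2]$ has a potential.
\item[(b)] Over the ring of integers of a suitable number field, the fusion ideal $I_k$ has a potential in the two fundamental characters.
\end{enumerate}
\end{theorem}

\nid The prime $2$ is a torsion prime of $G_2$, and every representation of $G_2$ has even Dynkin index. What makes the theorem work at that prime is a truncated logarithm of the Weyl denominator, introduced in section~\ref{sec-g2}. In section~\ref{sec-higher} we treat the groups of higher rank.

\begin{theorem}\label{thm-higher}
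Let $G$ be one of the groups below, and suppose that $\kappa$ is divisible by none of the integers listed under it. Then the fusion ideal $I_k\subset R[G]$ has a potential in the fundamental characters.
\[
\begin{array}{c|c|c|c|c}
Spin(m),\ m\geq 7 & F_4 & E_6 & E_7 & E_8\\ \hline
2 & 4,\ 27 & 3,\ 8 & 2,\ 27 & 8,\ 27,\ 125
\end{array}
\]
\end{theorem}

\nid For example, the theorem covers half of the levels of every spin group and more than $83$ percent of the levels of $E_8$. Both theorems rest on a criterion, proved in section~\ref{sec-recognize}, that applies to any fusion ring. A fusion ring is a reduced commutative Frobenius algebra over $\ZZ$. Its \emph{handle element} is $\eta=\sum b_ib_i^\vee$, for dual bases $\{b_i\}$ and $\{b_i^\vee\}$.

\begin{theorem}\label{thm-criterion}
Let $F=\ZZ[x_1,\dots,x_n]/I$ be a reduced Frobenius algebra, free of finite rank over $\ZZ$, with $n\geq3$. Then $I$ has a potential if and only if there is a $V_0\in\QQ[x_1,\dots,x_n]$ whose partial derivatives lie in $I$ and whose Hessian determinant is a unit multiple of $\eta$ in $F$. The potential can be chosen to have the same Hessian modulo $I$ as $V_0$.
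\end{theorem}

The potentials we construct for Theorems~\ref{thm-g2}(a) and~\ref{thm-higher} have Hessian determinant exactly $(-1)^r\eta$, where $r$ is the number of positive roots. Verlinde's genus $g$ formula therefore becomes the Landau--Ginzburg sum $\sum_{dV=0}((-1)^r\det\Hess V)^{g-1}$ of Vafa~\cite{vafa}. So these potentials recover the partition functions of the two-dimensional topological field theory as well as its ring. No such statement holds for all conformal field theories.

\begin{prop}\label{prop-orbifold}
The fusion ring of the Drinfeld double of the symmetric group $S_3$, that is of an untwisted holomorphic $S_3$-orbifold, is not a local complete intersection. In particular it has no integral potential on any set of generators.
\end{prop}

We do not decide the levels excluded in Theorem~\ref{thm-higher}, nor whether for $G_2$ one can have two variables and integer coefficients at the same time. The potentials we obtain are not explicit.

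Theorem~\ref{thm-remove}, the main step toward the criterion, is an analogue for gradients of the theorems of Mohan Kumar~\cite{mohankumar} and Mandal~\cite{mandal} on lifting generators of $I/I^2$. The birational maps in its proof are affine modifications in the sense of~\cite{kz}. For real polynomials with prescribed critical points and no others, compare~\cite{sontag}. The use of high powers to move partial derivatives one at a time is adapted from Poonen~\cite{poonen}.

\section{Recognizing Jacobian ideals}\label{sec-recognize}

We first detect generators of $I/I^2$ by a determinant. We then show that a gradient generating $I/I^2$ can be altered so as to generate $I$. Finally we recast the resulting criterion as a question about a lattice. In this section $A$ is $\ZZ$ or the ring of integers of a number field, and $R$ is a polynomial ring over $A$. Potentials over $A$ are defined as they are over $\ZZ$.

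\subsection{The handle element}

The following test combines classical results of Wiebe~\cite{wiebe} and Scheja--Storch~\cite{ss}.

\begin{lemma}\label{lemma-test}
Let $F=A[x_1,\dots,x_n]/I$ be a reduced Frobenius algebra, free of finite rank over $A$. Elements $f_1,\dots,f_n\in I$ generate $I/I^2$ if and only if $\det(\partial f_i/\partial x_j)$ is a unit multiple of $\eta$ in $F$.
\end{lemma}

\begin{proof}
Write $f_i(x)-f_i(x')=\sum_j a_{ij}(x,x')(x_j-x'_j)$, and let $\delta$ be the image of $\det(a_{ij})$ in $F\otimes F$. By Cramer's rule $\delta$ annihilates the kernel of the multiplication map. In a Frobenius algebra this annihilator is generated over $F$ by $c=\sum b_i\otimes b_i^\vee$, so $\delta=(1\otimes u)c$ for some $u\in F$. Multiplying out gives $\det(\partial f_i/\partial x_j)=u\eta$. The element $\eta$ is not a zero divisor, because $F\otimes\QQ$ is \'etale. We must therefore show that the $f_i$ generate $I$ at a closed point $z$ of $\Spec F$ exactly when $u(z)\neq0$.

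Pass to an algebraic closure $K$ of the residue field of $z$. Let $J$ be the ideal generated by $I$ in the local ring $(K[x]_z,\fm)$. As $F$ is flat over $A$, the $f_i$ generate $I$ at $z$ if and only if they generate $J$. The element $c(x,z)=\sum b_i\,b_i^\vee(z)$ of $F\otimes K$ is nonzero and is killed by $\fm$. Hence $u(z)\neq 0$ if and only if $\det a_{ij}(x,z)\notin J$.

If the $f_i$ form a regular sequence, then $\det a_{ij}(x,z)$ spans the socle of $K[x]_z/(f)$~\cite[\S2.3]{bh}. It therefore lies outside $J$ exactly when $J=(f)$. In general we can make the sequence regular by adding elements of the $\fm$-primary ideal $\fm J$. This changes neither the determinant modulo $J$ nor the classes of the $f_i$ in $J/\fm J$.
\end{proof}

\subsection{Removing critical points}

Single out the last coordinate, writing $R=A[x,y]$ with $x=(x_1,\dots,x_{n-1})$, and let $\pi\colon\Aff^n_A\to\Aff^{n-1}_A$ forget $y$. Suppose $Z=\Spec R/I$ is finite over $A$. For a polynomial $V$ with integral derivatives, let $\Crit(V)$ be their common zero set, in all characteristics. If the derivatives lie in $I$ and generate $I/I^2$, then by Nakayama's lemma they generate $I$ near $Z$. In that case $\Crit(V)=Z\sqcup Z'$ with $Z'$ closed. Throughout we put
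\[
g(x)=V(x,0),\qquad g_1(x)=\partial_yV(x,0).
\]

\begin{lemma}\label{lemma-contract}
Suppose the derivatives of $V$ lie in $I$ and generate $I/I^2$. Suppose also that $\pi(Z')$ is closed and disjoint from $\pi(Z)\cup\Crit(g)$. Then $I$ has a potential whose derivatives are congruent to those of $V$ modulo $I^2$.
\end{lemma}

\begin{proof}
Let $\fb=I\cap A[x]$, which has zero set $\pi(Z)$. Choose $u\in A[x]$ that vanishes on $\pi(Z')$, equals $1$ on $\Crit(g)$, and is congruent to $1$ modulo $\fb^3$. Let $\phi(x,y)=(x,u^2y)$ and $V^*=V\circ\phi$. The map $\phi$ fixes $\fb$ and is the identity modulo $\fb^3$. So $\phi^*I$ generates $I$, and the derivatives of $V^*$ agree with those of $V$ modulo $I^2$.

The open set $u\neq0$ misses $Z'$, and $\phi$ is an automorphism of it. Hence the derivatives of $V^*$ generate $I$ there. At a point with $u=0$ we have $\partial_iV^*=\partial_ig$ for all $i<n$. These do not all vanish, since $u=1$ on $\Crit(g)$. Such a point is also not on $Z$, so both ideals are the unit ideal there.
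\end{proof}

\begin{theorem}\label{thm-remove}
Let $A=\ZZ$ and $n\geq3$, and let $R/I$ be finite over $\ZZ$. If the derivatives of $V_0\in R\otimes\QQ$ lie in $I$ and generate $I/I^2$, then $I$ has a potential whose derivatives are congruent to those of $V_0$ modulo $I^2$.
\end{theorem}

\begin{proof}
Call $V$ \emph{admissible} if its derivatives are integral and congruent to those of $V_0$ modulo $I^2$. Adding an element of $I^3$ preserves admissibility. So does adding $\psi(\xi)$, where $\xi$ is a coordinate and $\psi'\in I^2\cap\ZZ[\xi]$. The latter ideal contains monic polynomials of all large degrees.

We use two standard facts about schemes of finite type over $\ZZ$. A function that is nonzero at one closed point of each irreducible component has a zero set of smaller dimension. And by the Chinese remainder theorem, an element of an ideal can be prescribed to any finite order at finitely many closed points outside the zero set of that ideal.

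\smallskip
\emph{Step 1. After translating coordinates, there is an admissible $V$ such that $\Crit(V)\cap\{y=0\}\subset Z$ and $\dim\Crit(g)\leq1$.}

Write $x=(x',w)$ with $w=x_{n-1}$. By adding polynomials $\psi_i(x_i)$, arrange that for $i<n$ the derivative $\partial_iV$ is $x_i^m$ plus terms of lower total degree. This property survives translations. It implies that
\[
C=\Crit(g)\subset\Aff^{n-1}\qquad\text{and}\qquad C'=\Crit(g(x',0))\subset\Aff^{n-2}
\]
are finite over $\ZZ$. Translate $y$, and then $w$, by integers so that $Z_0=Z\cap\{y=0\}$ and $C\cap\{w=0\}$ have no points in characteristic zero. Both are then finite sets.

Adding $yf$ with $f\in I^3$ fixes $g$, and lets us prescribe $g_1$ at finitely many closed points outside $Z_0$. Arrange that $g_1$ has no zero on $(C\cap\{w=0\})\setminus Z_0$, and only finitely many zeros on $C'\times\{0\}$. Choose an integer $D\geq2$ that vanishes at these last zeros, lies in $I^3+(y^2)$, and clears the denominators of $g$.

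Next add a term $wyf$ with $f\in I^3$, which does not change $g_1(x',0)$. Arrange in this way that $g_1$ has finitely many zeros on $C$, and that none of its zeros on $C\setminus Z_0$ has characteristic dividing $D$. This is possible because $C$ has finitely many points in those characteristics.

Choose a positive integer $u\equiv1\pmod{D^2}$ that vanishes at the zeros of $g_1$ on $C\setminus Z_0$. Put $\tilde g=g(x',uw)$ and $\tilde g_1=g_1(x',uw)$. Both $\tilde g-g$ and $\tilde g_1-g_1$ lie in $D\ZZ[x]$. Take $f\in I^3$ with $f\equiv D$ modulo $y^2$, and add
\[
f\cdot\big(\tilde g-g+y(\tilde g_1-g_1)\big)/D
\]
to $V$. The result is admissible, and has $\tilde g$ and $\tilde g_1$ in place of $g$ and $g_1$.

Consider a common zero $(x',w)$ of $d\tilde g$ and $\tilde g_1$. If $u\neq0$ at this point, then $(x',uw)$ is a zero of $g_1$ on $C$, and by the choice of $u$ it lies in $Z_0$. There $D=0$ and $u=1$, so $(x',w)\in Z_0$. If $u=0$ at this point, then $(x',0)$ is a zero of $g_1$ on $C'\times\{0\}$. That forces $D=0$, which contradicts $u\equiv1$. Finally, $\Crit(\tilde g)$ is isomorphic to $C$ over $\ZZ[1/u]$, and is a finite union of lines over each prime dividing $u$. This completes Step 1.

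\smallskip
\emph{Step 2. Without changing $V$ modulo $y^2$, we can satisfy the hypotheses of Lemma~\ref{lemma-contract}.}

Let $Y=\pi(Z)\cup\Crit(g)$, with radical ideal $\fa\subset\ZZ[x]$. Since $\dim Y\leq1$, the generic fiber of $Y$ is finite and reduced. So $\Omega_{Y/\ZZ}$ is killed by some integer $M\geq4$. This means that there are $b_l\in\fa$ with $db_l\equiv M\,dx_l$ modulo $\fa$, for $l<n$. For a coordinate $\xi$ and an element $a\in yI$, set
\[
f_{a,\xi}=a^M\xi-a^{M-1}\xi\sum_{l<n}b_l\,\partial_la\ \in\ y^3I^3 .
\]
Modulo $\fa$ we have
\[
\partial_lf_{a,\xi}\equiv a^M\partial_l\xi\quad(l<n),\qquad
\partial_yf_{a,\xi}\equiv a^M\partial_y\xi+Ma^{M-1}\xi\,\partial_ya .
\]

Let $X=(Y\times\Aff^1)\setminus(Z\cup\{y=0\})$, which has dimension at most two. At finitely many closed points of $X$, we may take $a$ to be $0$ or $1$, as we please, modulo the square of the maximal ideal. Adding $f_{a,\xi}$ can thus make $\partial_\xi V$ nonzero at all these points. It leaves $\partial_lV$ unchanged on $Y\times\Aff^1$ whenever $l<n$ and $x_l\neq\xi$.

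Take $\xi=x_1$, so that the zero set of $\partial_1V$ on $X$ has dimension at most one. Then take $\xi=x_2$, so that $\partial_1V$ and $\partial_2V$ have only a finite set $\Sigma$ of common zeros on $X$. This is where we need $n\geq3$. Then take $\xi=y$, so that $\partial_yV$ has no zero on $\Sigma$. Finally add $\psi(y)$, where $\psi(0)=0$ and $\psi'\in yI^2\cap\ZZ[y]$ is monic of large degree and vanishes on $\Sigma$.

Now $V$ has no critical point on $X$, and $\partial_yV$ is monic in $y$. By Step 1, $Z'$ misses all of $Y\times\Aff^1$. Since $Z'$ is finite over $\Aff^{n-1}$, its image $\pi(Z')$ is closed. Lemma~\ref{lemma-contract} applies.
\end{proof}

In two variables we can argue similarly if we allow algebraic integers. Call a polynomial over the ring $\overline\ZZ$ of all algebraic integers \emph{primitive} if its coefficients generate the unit ideal. Products of primitive polynomials are primitive. By the theorem of Skolem and Dade~\cite{dade}, a primitive polynomial takes a unit value at some point with coordinates in $\overline\ZZ$.

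\begin{prop}\label{prop-plane}
Let $A[x,y]/I$ be finite over $A$. If the derivatives of some $V$ lie in $I$ and generate $I/I^2$, then $I$ has a potential over the ring of integers of a finite extension.
\end{prop}

\begin{proof}
Adding $\psi_1(x)+\psi_2(y)$ as above, we may assume that $\Crit(V)$ is finite over $A$. It is cut out by two equations, so all its components have dimension one. After enlarging $A$, the sets $Z$ and $Z'$ are unions of sections $(x_j,y_j)$ and $(x'_l,y'_l)$. We may assume both are nonempty, and we enlarge $A$ further whenever necessary.

As $Z$ and $Z'$ are disjoint, the polynomial $\prod_{j,l}\big(a(x_j-x'_l)+b(y_j-y'_l)\big)$ in $a,b$ is primitive. Choose $a,b$ making it a unit. They generate the unit ideal, so after a linear change of coordinates every $x_j-x'_l$ is a unit.

No line lies in $\Crit(V)$ in any characteristic. Hence for each $l$ the polynomial $(\partial_xV+c_1\partial_yV)(x'_l,\,c_0+c_1x'_l)$ in $c_0,c_1$ is primitive. Choose $c_0,c_1$ making all of these units, and take $y-c_0-c_1x$ as the new second coordinate. Then every $g'(x'_l)$ is a unit, and Lemma~\ref{lemma-contract} applies.
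\end{proof}

\subsection{The lattice of Hessians}\label{sec-lattice}

Theorem~\ref{thm-criterion} follows at once from Lemma~\ref{lemma-test} and Theorem~\ref{thm-remove}. To apply it, let $\cV$ be the group of rational polynomials whose derivatives lie in $I$. Let $\cH\subset\Sym_n(F)$ be the group of their Hessian matrices. Since $F\otimes\QQ$ is \'etale, every symmetric matrix over it is the Hessian of an element of $I^2\otimes\QQ$. So $\cH$ has finite index in $\Sym_n(F)$.

Let $\cO$ be the ring of integers of a finite extension of $\QQ_p$. By flatness, $\cV\otimes\cO$ consists of the polynomials over $\cO[1/p]$ with derivatives in $I\otimes\cO$, and $\cH\otimes\cO$ consists of their Hessians. A matrix over $F\otimes\QQ$ lies in $\cH$ as soon as, for each prime $p$, it lies in $\cH\otimes\cO$ for some such $\cO$. We may therefore work one prime at a time, provided we aim at the same matrix at all primes.

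For some fusion rings there is no suitable matrix.

\begin{proof}[Proof of Proposition~\ref{prop-orbifold}]
The ring has basis $1,s,X,sX$ together with four elements $Y_a=Y_{-a}$, for $0\neq a\in\FF_3^2$. With the convention $Y_0=1+s$, its well-known rules are
\[
s^2=1,\quad sY_a=Y_a,\quad Y_aY_b=Y_{a+b}+Y_{a-b},\quad XY_a=X+sX,\quad X^2=N,
\]
where $N$ is $1$ plus the sum of the four $Y_a$. Setting $s=1$ gives a direct factor $B$, of dimension $6$, of the reduction modulo $3$. Put $y_a=Y_a-2$. In $B$ we find
\[
y_a^2=Xy_a=0,\qquad y_ay_b=X^2=N\quad(a\neq\pm b),\qquad Ny_a=NX=0 .
\]
So $B$ is local, and the square of its maximal ideal is spanned by $N$. Its embedding dimension is therefore $4$. An Artinian complete intersection of embedding dimension $4$ has length at least $2^4$, so $B$ is not one.
\end{proof}

\section{The fusion ring of $G_2$}\label{sec-g2}

We identify a canonical matrix $\Theta$ with determinant $\pm\eta$, for any $G$. We then exhibit two explicit functions for $G_2$ whose Hessians are multiples of $\Theta$.

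\subsection{Hessians on the torus}

Let $G$ have rank $n$. Normalize the invariant inner product so that long roots have square length $2$. We use the following notation:
\begin{align*}
P&=\text{weight lattice}\\
L&=\text{coroot lattice, which is spanned by the long roots and dual to }P\\
T&=(P\otimes\RR)/L,\text{ the maximal torus, with characters }e^\mu\text{ for }\mu\in P\\
T_m&=\{t\in T: e^{m\nu}(t)=1\text{ for all }\nu\in L\}=\tfrac1mP/L\\
W&=\text{Weyl group}\\
\Delta&=\text{Weyl denominator}\\
x_1,\dots,x_n&=\text{fundamental characters}
\end{align*}
Abbreviate $R=R[G]=\ZZ[P]^W$, $I=I_k$, and $F=F_k[G]$. We use the standard description of the fusion ring~\cite{beauville,teleman}. The ideal $I$ consists of the characters vanishing at the regular points of $T_\kappa$. The ring $F$ is reduced and free over $\ZZ$, and
\[
\eta(t)=|T_\kappa|/|\Delta(t)|^2,\qquad |T_\kappa|=\kappa^n|P/L| .
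\]

Let $\cO$ be $\ZZ$ or a $p$-adic ring as in section~\ref{sec-lattice}. Every anti-invariant element of $\cO[P]$ is $\Delta$ times an element of $R\otimes\cO$~\cite[VI.3.3]{bourbaki}. The same is true in $\cO[P/\kappa L]$. Indeed, the stabilizer in $W$ of a class in $P/\kappa L$ is generated by reflections. So an anti-invariant element is supported on free orbits, and lifts to an anti-invariant element of $\cO[P]$.

For $f=\sum c_\mu e^\mu$, put $df=\sum c_\mu e^\mu\mu$ and $\partial_\nu f=(df,\nu)$. Say that $f$ has \emph{integral gradient} over $\cO$ if every $c_\mu\mu$ lies in $P\otimes\cO$. Define matrices over $F\otimes\QQ$ by
\[
\Gamma_{ij}=(dx_i,dx_j),\qquad\Theta=\kappa\,\Gamma^{-1}.
\]

\begin{lemma}\label{lemma-torus}
We have $\det\Theta=(-1)^r\eta$, where $r$ is the number of positive roots. If $V$ is $W$-invariant with integral gradient over $\cO$, then $\partial V/\partial x_i\in R\otimes\cO$ for all $i$. Suppose moreover that $t\in T_\kappa$ is regular, that $dV(t)=0$, and that $\partial_\nu\partial_{\nu'}V(t)=c\kappa(\nu,\nu')$ for all $\nu,\nu'$. Then the $\partial V/\partial x_i$ vanish at $t$, and $\Hess V(t)=c\,\Theta(t)$.
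\end{lemma}

\begin{proof}
Let $\mathsf J=(\partial_{\alpha_j^\vee}x_i)$, for the simple coroots $\alpha_j^\vee$. Its determinant is anti-invariant with highest term $e^\rho$, so it equals $\Delta$. Let $\mathsf B$ be the Gram matrix of the simple coroots, which has determinant $|P/L|$. Then $\Gamma=\mathsf J\mathsf B^{-1}\mathsf J^T$, so $\det\Theta=\kappa^n|P/L|/\Delta^2=(-1)^r\eta$.

By Cramer's rule $\Delta\cdot\partial V/\partial x_i$ is an anti-invariant element of $\cO[P]$, which gives integrality. At $t$ the matrix $\mathsf J$ is invertible. The chain rule shows that the $\partial V/\partial x_i$ vanish there and that $\mathsf J^T(\Hess V)\mathsf J=c\kappa\mathsf B$.
\end{proof}

\subsection{The truncated logarithm}

The logarithm of $\prod_\alpha(1-e^\alpha)=|\Delta|^2$ is a formal sum over all roots and all positive integers. Keep only the long roots, and stop just short of $\kappa$:
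\[
U=-\sum_{\alpha\text{ long}}\ \sum_{i=1}^{\kappa-1}\frac{e^{i\alpha}}{i}.
\]

\begin{prop}\label{prop-log}
For any $G$, the function $U$ lies in $\cV$ and has Hessian $(\ell/n)\Theta$, where $\ell$ is the number of long roots.
\end{prop}

\begin{proof}
We have $dU=\sum\gamma(e^\alpha)\alpha$, summed over the positive long roots, where $\gamma(z)=\sum_{i=1}^{\kappa-1}(z^{-i}-z^i)$. So $U$ has integral gradient. If $z^\kappa=1$, the substitution $i\mapsto\kappa-i$ shows that $\gamma(z)=0$. If also $z\neq1$, it shows that
\[
z\gamma'(z)=-\sum_{i=1}^{\kappa-1}i(z^{-i}+z^i)=-\kappa\sum_{i=1}^{\kappa-1}z^i=\kappa .
\]
At a regular point of $T_\kappa$ we therefore have $dU=0$ and $\partial_\nu\partial_{\nu'}U=\kappa\sum(\alpha,\nu)(\alpha,\nu')$. The last sum is an invariant form of trace $\ell$, so it equals $(\ell/n)(\nu,\nu')$. Apply Lemma~\ref{lemma-torus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-g2}]
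For $G_2$ we have $\Hess U=3\Theta$. The short roots are $\pm\varepsilon_1,\pm\varepsilon_2,\pm\varepsilon_3$, where $\sum\varepsilon_i=0$, $\varepsilon_i-\varepsilon_j\in L$, and $\sum(\varepsilon_i,\nu)\varepsilon_i=\nu$. On $T_\kappa$ the three functions $e^{\kappa\varepsilon_i}$ coincide, and their common value $J$ is a cube root of unity.

The element $\beta=J+J^{-1}$ of $\ZZ[P/\kappa L]$ is invariant. So $\beta\Delta$ is anti-invariant, and $\beta$ restricts to an element of $F$. Its values lie in $\{2,-1\}$. The function
\[
U'=\frac1\kappa\sum_{i=1}^3\big(e^{\kappa\varepsilon_i}+e^{-\kappa\varepsilon_i}\big)
\]
has integral gradient, equal on $T_\kappa$ to $(J-J^{-1})\sum\varepsilon_i=0$. By Lemma~\ref{lemma-torus} it lies in $\cV$ and has Hessian $\beta\Theta$.

\smallskip
(b) The polynomial $(3a+2b)(3a-b)$ is primitive. Choose a ring of integers $A$ and $a,b\in A$ making it a unit. Then $3a+b\beta$ is a unit of $F\otimes A$, and $aU+bU'$ has Hessian determinant $(3a+b\beta)^2\eta$. Apply Lemma~\ref{lemma-test} and Proposition~\ref{prop-plane}.

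\smallskip
(a) Subtracting a polynomial in $x_1,x_2$ from $x_3$, we may assume that the kernel is $(I,x_3)$. Let $\cH\subset\Sym_3(F)$ be its lattice of Hessians, and put $\Theta'=\diag(\Theta,1)$. For $p\neq3$, the function $U/3+x_3^2/2$ shows that $\Theta'\in\cH\otimes\ZZ_p$.

In $F\otimes\ZZ_3$, the element $c=\beta/2$ satisfies $c(2c-1)=1$, so it is a unit. Lift $c^{-2}$ to $f\in R\otimes\ZZ_3$. The function $U'/2+fx_3^2/2$ shows that $\diag(c\,\Theta,c^{-2})\in\cH\otimes\ZZ_3$. The values $1$ and $-1/2$ of $c$ are squares in $\ZZ_3$, so $c=d^2$ for some $d\in F\otimes\QQ_3$. Thus
\[
X^T\Theta'X\in\cH\otimes\ZZ_3,\qquad\text{where } X=\diag(d,d,d^{-2})\in SL_3(F\otimes\QQ_3).
\]

Let $S$ be the set of primes other than $3$ dividing the index of $\cH$. The matrix $X$ is a product of elementary matrices, and $F[1/3]$ is dense in $(F\otimes\QQ_3)\times\prod_{p\in S}(F\otimes\ZZ_p)$. So we can find $Y\in SL_3(F[1/3])$ as close as we like to $X$ at $3$, and to the identity at each $p\in S$.

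Each $\cH\otimes\ZZ_p$ is open. Hence $H=Y^T\Theta'Y$ lies in $\cH\otimes\ZZ_p$ for $p=3$ and for $p\in S$. At every other prime $H$ is integral and $\cH\otimes\ZZ_p$ contains all integral symmetric matrices. So $H\in\cH$. Since $\det H=\det\Theta=\eta$, Theorem~\ref{thm-criterion} provides the potential.
\end{proof}

\section{Potentials in higher rank}\label{sec-higher}

Let $G$ be one of the groups in Theorem~\ref{thm-higher}. We will show that $\Theta$ itself lies in $\cH$ at the stated levels. At each prime this problem splits into pieces indexed by centralizer subgroups of $G$. We give two ways to solve a piece, and then check that one of them always applies.

\subsection{Localizing at centralizers}

Fix a prime $p$, and let $q$ be the largest power of $p$ dividing $\kappa$. Let $\cO$ be the ring of integers of a finite extension of $\QQ_p$ containing the values of all characters on $T_\kappa$. For $s\in T_\kappa$ of order prime to $p$, let $T(s)\subset T_\kappa$ be the coset through $s$ of the Sylow $p$-subgroup. The cosets $T(s)$ index the local factors of $\cO[P/\kappa L]$.

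Let $\Psi$ be the set of roots with $e^\alpha(s)=1$, that is, the root system of the centralizer of $s$. As $G$ is simply connected, the stabilizer $W_s$ is the Weyl group of $\Psi$~\cite{steinberg}. Call $s$ \emph{solvable} if there is a $W_s$-invariant $U_s\in\cO[1/p][P]$, with integral gradient, such that at every regular point $t\in T(s)$
\[
dU_s(t)=0\qquad\text{and}\qquad\partial_\nu\partial_{\nu'}U_s(t)=\kappa(\nu,\nu').
\]

\begin{lemma}\label{lemma-patch}
If $s$ is solvable whenever $T(s)$ contains a regular point, then $\Theta\in\cH\otimes\cO$.
\end{lemma}

\begin{proof}
Lift the idempotent of $T(s)$ to $\sigma\in\cO[P]$. Replace $\sigma$ by the product of its $W_s$-translates, and then twice by $3\sigma^2-2\sigma^3$. Now $\sigma$ has the $2$-jet of the constant $1$ at each point of $T(s)$, and the $2$-jet of $0$ at the other points of $T_\kappa$.

Choose $M\geq1$ with $MU_s\in\cO[P]$. Then $\sigma^MU_s$ has integral gradient, because
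\[
d(\sigma^MU_s)=\sigma^M\,dU_s+MU_s\,\sigma^{M-1}d\sigma .
\]
The sum of its translates over $W/W_s$ is $W$-invariant. This sum has the $2$-jet of $U_s$ on $T(s)$, and has zero $2$-jet on $T(s')$ for $s'$ not conjugate to $s$. Add these sums over representatives $s$ of the relevant conjugacy classes, and apply Lemma~\ref{lemma-torus}.
\end{proof}

\begin{lemma}\label{lemma-isolated}
If the regular points of $T(s)$ form a single $W_s$-orbit, then $s$ is solvable.
\end{lemma}

\begin{proof}
Let $t\in T(s)$ be regular. Two points of $T_\kappa$ have congruent images in $\Spec R$ only if their prime-to-$p$ parts are conjugate. So $F\otimes\cO$ has a direct factor $\cO$ supported at $t$. The Frobenius form is perfect on this factor, so $\eta(t)$ is a unit.

Lift the idempotent of this factor to $\sigma\in R\otimes\cO$, and put $f=\sigma\cdot(x_i-x_i(t))$. Then $f\Delta$ vanishes on all of $T_\kappa$. So $f\Delta=\sum_{\nu\in L}(e^{\kappa\nu}-1)a_\nu$, a finite sum with $a_\nu\in\cO[P]$. On $T_\kappa$ we get
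\[
(d(f\Delta),dx_j)=\kappa\sum_\nu a_\nu\,\partial_\nu x_j .
\]
The left side is anti-invariant. Hence the sum on the right is anti-invariant in $\cO[P/\kappa L]$, and is $\Delta$ times an element of $R\otimes\cO$ there. Evaluating at $t$ gives $\Gamma_{ij}(t)\in\kappa\cO$.

The integral matrix $\Gamma(t)/\kappa$ has unit determinant $\pm\eta(t)^{-1}$, so its inverse $\Theta(t)$ is integral. Take $U_s=\frac12\sum_{i,j}\Theta_{ij}(t)(x_i-x_i(t))(x_j-x_j(t))$.
\end{proof}

\subsection{Weights with prescribed moments}

Let $\Psi_1,\Psi_2,\dots$ be the irreducible components of $\Psi$. Call $\Psi_j$ \emph{balanced} if there are a finite $W_s$-stable multiset $X_j\subset P$, a positive integer $m_j$, and a rational number $\lambda_j$ with the following properties.
\begin{enumerate}
\item The elements of $X_j$ differ by vectors in the span of $\Psi_j$, and are orthogonal to the other components.
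\item $\sum_{\mu\in X_j}(\mu,\nu)\mu=\lambda_j\nu$ for all $\nu$ in the span of $\Psi_j$.
\item $m_jX_j\subset L$, and $m_j\lambda_j$ is a unit in $\ZZ_{(p)}$.
\end{enumerate}

\begin{lemma}\label{lemma-moments}
If every component of $\Psi$ is balanced, and in particular if $\Psi$ is empty, then $s$ is solvable.
\end{lemma}

\begin{proof}
We seek $W_s$-invariant rational masses $c_\mu$ at finitely many $\mu\in L$, such that
\[
c_\mu\mu\in P\otimes\ZZ_{(p)},\qquad\sum c_\mu\mu=0,\qquad\sum c_\mu\,\mu\otimes\mu=\mathrm{id}.
\]
Here tensors act as operators through the inner product. Given such masses, we may take $U_s=\kappa^{-1}\sum c_\mu e^{\kappa\mu}$, since each $e^{\kappa\mu}$ equals $1$ on $T_\kappa$.

For each $j$ and each $\mu\in X_j$, place the mass $1/(m_j^2\lambda_j)$ at $m_j\mu$. These masses satisfy the integrality condition. Let $v$ be their first moment, and let $Q$ be the identity minus their second moment. Let $P_0$ and $L_0$ be the parts of $P\otimes\ZZ_{(p)}$ and $L\otimes\ZZ_{(p)}$ orthogonal to $\Psi$.

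The vector $v$ is $W_s$-invariant, so by (3) it lies in $P_0$. The symmetric operator $Q$ kills the span of $\Psi$, by (1) and (2). It preserves $L\otimes\ZZ_{(p)}$, by (3). Since $\mathrm{End}(L)=P\otimes L$, it follows that $Q\in P_0\otimes L_0$.

Choose a basis $v_i$ of $P\cap\Psi^\perp$ and positive integers $d_1\mid d_2\mid\cdots$ such that the $d_iv_i$ form a basis of $L\cap\Psi^\perp$. Then $Q=\sum Q_{il}\,v_i\otimes v_l$, with $Q_{il}=Q_{li}\in d_l\ZZ_{(p)}$. If $\mu\in P\cap\Psi^\perp$ and $d\mu\in L$, then the mass $1/d$ at $d\mu$ is invariant and satisfies the integrality condition. Its first and second moments are $(\mu,\,d\,\mu\otimes\mu)$. We thus have at our disposal the pairs
\[
(v_i,\ d_i\,v_i^{\otimes2}),\qquad(v_i,\ 2d_i\,v_i^{\otimes2}),\qquad(v_i+v_l,\ d_l(v_i+v_l)^{\otimes2})\quad(i<l).
\]
Their $\ZZ_{(p)}$-span contains $(-v,Q)$. Adding the corresponding masses finishes the proof.
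\end{proof}

We need two facts about centralizers. The greatest common divisor in the first is the one that governs the twisting of representation modules in~\cite[\S4.1]{douglas1}.

\begin{lemma}\label{lemma-centralizer}
\begin{enumerate}
\item[(a)] The image of $P$ in the weight lattice of $\Psi$ has index prime to $p$.
\item[(b)] If $T(s)$ contains a regular point and $\Psi_j$ contains a long root of $G$, then the dual Coxeter number of $\Psi_j$ is at most $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After conjugating, represent $s$ by a point $\xi$ of the closed Weyl alcove. Let $a_0,\dots,a_n$ be the simple affine roots, regarded as affine functions. Let $h_i$ and $h_i^\vee$ be their Coxeter and dual Coxeter labels, so that $\sum h_ia_i=1$ and $h_i^\vee$ divides $h_i$. The $a_i$ vanishing at $\xi$ give a base of $\Psi$.

The lattice $L$ is generated by the $n+1$ corresponding coroots, with the single relation $\sum h_i^\vee\alpha_i^\vee=0$. The index in question is the order of the torsion in the quotient of $L$ by the coroots of $\Psi$. It therefore equals $\gcd\{h_i^\vee:a_i(\xi)\neq0\}$. If $d$ is the order of $s$, then each $d\,a_i(\xi)$ is an integer and $d=\sum h_i\,d\,a_i(\xi)$. So the greatest common divisor divides $d$.

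(b) Let $su\in T(s)$ be regular. Then $u\in T_q$, so $u$ is represented by $\lambda/q$ with $\lambda\in P$. Regularity gives $(\lambda,\alpha)\notin q\ZZ$ for all $\alpha\in\Psi_j$. The inner product is correctly normalized on $\Psi_j$, so $\lambda$ restricts to a weight of $\Psi_j$ that is regular for the level $q$ affine Weyl group. Move this weight into the open fundamental alcove. There its pairing with the highest root is less than $q$ and at least $\hv(\Psi_j)-1$.
\end{proof}

Take an irreducible representation of the simply connected group of type $\Psi_j$, with Dynkin index $d$. By part (a), there are an integer $e$ prime to $p$ and a weight $\mu\in P$ that restricts to $e$ times the highest weight on $\Psi_j$ and to zero on the other components. Multiply the weights of the representation by $e$, and translate them so that the highest one becomes $\mu$. We call the resulting multiset in $P$ a \emph{lift} of the representation. It is $W_s$-stable and satisfies (1) and (2), with
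\[
\lambda_j=\begin{cases}e^2d&\text{if $\Psi_j$ contains a long root of $G$,}\\ e^2d/2&\text{otherwise.}\end{cases}
\]
The smallest nontrivial representations have the following indices, as tabulated for instance in~\cite{bk}.
\[
\begin{array}{c|ccccc}
\text{type}&A,\ C&B_{\geq3},\ D_{\geq4}&F_4,\ E_6&E_7&E_8\\ \hline
d&1&2&6&12&60
\end{array}
\]
In $B_n$ and $F_4$, the sum of two orthogonal short roots is a long root. A component without long roots therefore has type $A_1$ or $A_2$, and $\Psi$ has at most one such component.

\subsection{The integral levels}

\begin{proof}[Proof of Theorem~\ref{thm-higher}]
By Theorem~\ref{thm-criterion} and Lemma~\ref{lemma-torus}, it is enough to show that $\Theta\in\cH$. By section~\ref{sec-lattice} and Lemma~\ref{lemma-patch}, it is enough to show, for each prime $p$, that $s$ is solvable whenever $T(s)$ contains a regular point. The order of $P/L$ is $4$ for the spin groups and $F_4$. It is $3$, $2$, and $1$ for $E_6$, $E_7$, and $E_8$ respectively.

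\smallskip
\emph{Case 1: $p$ does not divide $|P/L|$.}
Let $d$ be the index in the table for a component $\Psi_j$. If $p$ does not divide $d$, then a lift of the corresponding representation, with $m_j=|P/L|$, shows that $\Psi_j$ is balanced. Here we use that $p$ is odd whenever $G$ has short roots.

If $p$ divides $d$, then $\Psi_j$ is not of type A. It therefore contains long roots, and $q\geq\hv(\Psi_j)$ by Lemma~\ref{lemma-centralizer}. There are three possibilities.
\begin{itemize}
\item If $p=2$, then $G$ is $E_6$ or $E_8$, and $\Psi_j$ has type $D_{\geq4}$ or E. Its dual Coxeter number is at least $6$, so $8\mid\kappa$.
\item If $p=5$, then $\Psi_j$ and $G$ have type $E_8$. The dual Coxeter number is $30$, so $125\mid\kappa$.
\item If $p=3$, then $G$ is $F_4$, $E_7$, or $E_8$. Either $27\mid\kappa$, or $\Psi_j$ and $G$ have type $F_4$ and $q=9$.
\end{itemize}
The hypothesis excludes everything except the very last alternative. In that alternative $s=1$ and $T(s)=T_9$. Since $\hv=9$, the regular points of $T_9$ form one $W$-orbit, and Lemma~\ref{lemma-isolated} applies. In all other situations Lemma~\ref{lemma-moments} applies.

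\smallskip
\emph{Case 2: $p$ divides $|P/L|$, and $G\neq F_4$.}
By hypothesis $q=1$, so by Lemma~\ref{lemma-centralizer} the system $\Psi$ has no long roots. If $\Psi$ is empty, Lemma~\ref{lemma-moments} applies.

Otherwise $G=Spin(2n+1)$ and, in the usual coordinates, $\Psi=\{\pm\varepsilon_i\}$. Here $T(s)=sT_1$, and $T_1=P/L$ has four elements. The root $\varepsilon_i$ is trivial on the two classes with integer coordinates. The reflection in $\varepsilon_i$ exchanges the two spinor classes. So the regular points of $T(s)$ form one $W_s$-orbit, and Lemma~\ref{lemma-isolated} applies.

\smallskip
\emph{Case 3: $G=F_4$ and $p=2$.}
By hypothesis $q\leq2$. A component without long roots has type A. It is balanced by a lift of the standard representation with $m_j=2$, because $2P\subset L$ and $2\lambda_j=e^2$ is odd.

By Lemma~\ref{lemma-centralizer}, any other component is a pair $\{\pm\alpha\}$ of long roots. There is at most one such pair. Indeed, if $\alpha,\alpha'\in\Psi$ are orthogonal long roots, then $(\alpha+\alpha')/2$ is a root. It lies in $\Psi$ because $s$ has odd order, and it is not orthogonal to $\alpha$.

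In the usual coordinates take $\alpha=\varepsilon_1-\varepsilon_2$. The rest of $\Psi$ is empty, or is a short $A_1$ or $A_2$ inside the system $\alpha^\perp$ of type $C_3$. Conjugating by the Weyl group of $\alpha^\perp$, we may assume that it lies in the span of $\varepsilon_4$ and $\frac12(\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4)$. Then $X_j=\{\varepsilon_1-\varepsilon_3,\ \varepsilon_2-\varepsilon_3\}$, with $m_j=\lambda_j=1$, shows that $\{\pm\alpha\}$ is balanced. Lemma~\ref{lemma-moments} applies.
\end{proof}

\end{document}
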